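\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{result}{Result}
\begin{document}
\title{Oxygen deficient centers in silica and other disordered emitters:
lineshape-free determination of homogeneous and inhomogeneous spectral widths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
We show that time-resolved photoluminescence separates the homogeneous and
inhomogeneous widths of an emission band without any model of the lineshape.
Each site may have its own arbitrary spectrum. If the decay is radiative and
the transition dipole is independent of the lineshape, a closed formula in
three spectral moments gives the homogeneous variance, with an exact remainder
of fourth order in the linewidth. For bands like those of the Si, Ge and Sn
oxygen deficient centers in silica, the formula misses the degree of
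inhomogeneity $\lambda$ by less than 2 percentage points in the worst case, and
by about 0.02 points for Poissonian lines. For a common dipole we also find the
exact set of widths compatible with the complete signal, and we show that the
formula reaches the photon noise limit for narrow bands. With no hypothesis on
the dipoles, the bulk signal can never exclude $\lambda=100\%$. We remove this
ambiguity too: initial decay rates in front of a mirror determine both widths
by an explicit linear inversion, however the lineshapes, dipoles and
non-radiative rates are distributed and correlated. The work is theoretical and
reports no new measurements.

\section{Introduction}
The optical quality of amorphous silica is governed largely by its point
defects. Since no two sites of a glass are equivalent, the photoluminescence
(PL) band of a defect is a superposition of different single-site spectra. Its
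variance is the sum of a homogeneous part $\sigma_{ho}^2$, which reflects the
coupling to vibrations, and an inhomogeneous part $\sigma_{in}^2$, which
reflects structural disorder. A stationary spectrum gives only the sum
$\sigma_{tot}^2$. Separating the two terms is especially hard when the coupling
is so strong that no zero phonon line can be selected.

D'Amico, Messina, Cannas, Leone and Boscaino proposed to use the decay kinetics
for this purpose.\cite{prb,dispersion} The radiative rate grows as the cube of
the emission energy, so an inhomogeneous band drifts to the red as it decays.
They fitted this effect with one Poissonian lineshape, shifted rigidly by a
Gaussian random energy, with the same transition dipole at all sites. For the
oxygen deficient centers Si-ODC(II), Ge-ODC(II) and Sn-ODC(II) they obtained
$\lambda=\sigma_{in}^2/\sigma_{tot}^2=65$, 78 and 90\%.\cite{source} The fit did
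not reproduce the Sn lineshape well, and they named the distribution of further
parameters as a possible cause. That analysis does not establish how much of
the answer comes from the data and how much from the assumed shapes.

Photon correlations offer another route. They give the mean autocorrelation of
the single-emitter spectra in an ensemble,\cite{brokmann,cui} and Horowitz et
al.\ have recently recovered lineshapes that vary across the band, by fitting
spectrally filtered correlations.\cite{spicee} The contrast of these methods is
inversely proportional to the number of emitters in the focus. This is
unfavorable in a bulk glass: 1 ppm by weight of Ge in silica is about
$2\times10^4$ atoms per $\mu$m$^3$.

A third line of work changes the optical density of states. Decay rates near a
mirror\cite{drexhage,cps} are a standard probe of radiative and non-radiative
rates and of their distributions.\cite{lunnemann} Nikolaev, Lodahl and Vos
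showed that a dye in a photonic crystal has a lifetime nearly independent of
the detection energy, because it averages the density of states over its broad
homogeneous line.\cite{nikolaev}

Here we keep the physical idea of reference \cite{prb} and solve the inverse
problem for arbitrary site-dependent lineshapes. We obtain a closed formula for
the widths, the exact limits of what the signal can determine, and the photon
cost. We then turn the averaging effect of reference \cite{nikolaev} into an
exact inversion. It gives the same-site pair spectrum, the kind of quantity
probed by photon correlations, from mean intensities alone. We are not aware of
earlier versions of these four results.

\section{Theoretical Methods}
We consider independent, static sites $s$, in which vibrational relaxation is
complete before emission. Energy transfer and reabsorption are absent, and the
band is free of other emitting species. A site has a Franck--Condon lineshape
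$P_s(E)$, a constant $\gamma_s$ proportional to its squared transition dipole,
and a non-radiative rate $q_s\ge0$. We take $\gamma_s$, $1/\gamma_s$ and $q_s$
to be bounded.

The lineshape is any probability distribution on a window $[a,b]$ with $a>0$.
We write distributions as densities, but sharp lines are allowed. For any
spectrum $P$ we put $P[f]=\int f(E)P(E)\,dE$. The decay rate and the emitted
photon flux are\cite{prb,strickler}
\begin{equation}
k_s=q_s+\gamma_sP_s[E^3],\qquad L(E,t)\propto E^3F(E,t),\qquad
F(E,t)=\av{P_s(E)e^{-k_st}}. \label{model}
\end{equation}
The normalized average $\av{\cdot}$ weights each site by its excited population
at $t=0$ times $\gamma_s$. An \emph{ensemble} is any probability distribution
of $(P_s,\gamma_s,q_s)$.

Let $x_s$ and $v_s$ be the mean and variance of $P_s$. We define
\begin{equation}
\sigma_{ho}^2=\av{v_s},\qquad \sigma_{in}^2=\av{x_s^2}-\av{x_s}^2,\qquad
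\lambda=\sigma_{in}^2/\sigma_{tot}^2, \label{widths}
\end{equation}
where $\sigma_{tot}^2=\sigma_{ho}^2+\sigma_{in}^2>0$ is the variance of
$F(E,0)$. For the model of reference \cite{source} these are the quantities
fitted there. We will use two hypotheses, and say each time which is needed:
\begin{description}
\item[(H)] $q_s=0$, and $\gamma_s$ is statistically independent of $P_s$;
\item[(H$_0$)] $q_s=0$, and $\gamma_s=\gamma$ is the same unknown constant at
all sites.
\end{description}
References \cite{prb,source} treat a special case of (H$_0$), which in turn is
a special case of (H).

The measurement provides the spectra $F_n(E)=\av{k_s^{-n}P_s(E)}$ for
$n=-1,0,1,2$:
\begin{equation}
F_{-1}=-\partial_tF|_{t=0},\quad F_0=F|_{t=0},\quad
F_1=\int_0^\infty F\,dt,\quad F_2=\int_0^\infty tF\,dt .
\end{equation}
Let $M_n$ be $F_n$ normalized to unit area. Let $\av{\cdot}_n$ be the average
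with the extra weight $k_s^{-n}$. Then
\begin{equation}
M_n[f]=\av{P_s[f]}_n,\qquad
M_{n-1}[f]=\av{k_sP_s[f]}_n/\av{k_s}_n. \label{shift}
\end{equation}
The \emph{widths of order $n$} are given by Eq.~\eqref{widths} with
$\av{\cdot}_n$. They decompose the variance of $M_n$, and order 0 is meant
unless we say otherwise. If all sites have the same variance, $\sigma_{ho}$
does not depend on $n$.

\section{Results}
\subsection{A closed formula for the widths}
For $n=0,1,2$ we form the measurable quantities
\begin{equation}
\boxed{\;W=\tfrac13\Big(M_n[E^3]\,M_{n-1}[E^{-1}]-M_n[E^2]\Big),\qquad
\Lambda=1-\frac{W}{\sigma_{tot}^2}\;} \label{W}
\end{equation}
with $\sigma_{tot}^2=M_n[E^2]-M_n[E]^2$. We also define
\begin{equation}
R(P)=\iint\frac{(E-E')^4}{6EE'}P(E)P(E')\,dE\,dE',\qquad
\delta=\frac{(b-a)^2}{3ab}.
\end{equation}

\begin{result}
For every ensemble obeying (H), the widths of order $n$ satisfy
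\begin{equation}
W=\sigma_{ho}^2+\av{R(P_s)}_n . \label{exact}
\end{equation}
In particular,
\begin{equation}
\frac{W}{1+\delta}\le\sigma_{ho}^2\le W,\qquad
0\le\lambda-\Lambda\le\delta\,(1-\lambda). \label{bounds}
\end{equation}
Neither constant in the bounds on $\sigma_{ho}^2$ can be improved.
\end{result}

\noindent\emph{Proof.} The weight $k_s^{-n}=\gamma_s^{-n}P_s[E^3]^{-n}$ is a
product, so $\gamma_s$ and $P_s$ remain independent under $\av{\cdot}_n$. The
factor $\av{\gamma_s}_n$ then cancels in Eq.~\eqref{shift}, which gives
\[
M_n[E^3]\,M_{n-1}[E^{-1}]=\av{P_s[E^3]\,P_s[E^{-1}]}_n .
\]
Now use the algebraic identity
\begin{equation}
\frac16\,(E^3-E'^3)\Big(\frac1{E'}-\frac1E\Big)
=\frac{(E-E')^2}{2}\left(1+\frac{(E-E')^2}{3EE'}\right). \label{kernel}
\end{equation}
Integrating it against $P(E)P(E')$ gives, for every probability distribution
$P$,
\begin{equation}
\tfrac13\big(P[E^3]P[E^{-1}]-P[E^2]\big)=\Var_P(E)+R(P). \label{single}
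\end{equation}
Averaging over sites proves Eq.~\eqref{exact}.

On the window, $(E-E')^2/(3EE')\le\delta$. Hence $0\le R(P_s)\le\delta v_s$,
and Eq.~\eqref{bounds} follows. Identical sites with two lines at $a$ and $b$
give $W=(1+\delta)\sigma_{ho}^2$. If the two lines are brought together,
$W/\sigma_{ho}^2\to1$. \hfill$\square$

\medskip
The power $E^{-1}$ is essential. With another power $E^p$, the product
$(E^3-E'^3)(E^p-E'^p)$ behaves as $3pE^{p+1}(E-E')^2$ near the diagonal, and
sites at different energies are weighted differently. For $p=-1$ this bias
disappears, and Eq.~\eqref{kernel} has no term of third order.

\subsection{What the complete signal determines}
Suppose now that $F(E,t)$ is known exactly. It is the Laplace transform, in the
rate $k$, of the joint distribution
\[
J(E,k)=\av{P_s(E)\,\delta(k-k_s)}=\nu(k)\,Q_k(E).
\]
Here $\nu$ is the distribution of rates, and $Q_k$ is the mean lineshape of the
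sites with rate $k$. By uniqueness of the Laplace transform, two ensembles give
the same signal if and only if they have the same $J$. Put
\[
\bar x_k=Q_k[E],\qquad V=\Var_\nu(\bar x_k).
\]

Under (H$_0$) the signal also fixes $\gamma=F_{-1}[1]/F_0[E^3]$. All sites with
rate $k$ then have $P_s[E^3]=z^3$, where $z=(k/\gamma)^{1/3}$. For fixed $k$ we
label the energies below and above $z$ by positive numbers $u$ and $w$:
\[
E_-(u)=(z^3-u)^{1/3},\qquad E_+(w)=(z^3+w)^{1/3}.
\]
Let $\alpha$ be the measure $uQ_k$ on $E<z$, written in the variable $u$. Let
$\beta$ be the measure $wQ_k$ on $E>z$, written in the variable $w$. They have
the same total mass $m$, because $Q_k[E^3]=z^3$. Denote their nondecreasing
quantile functions by $u(r)$ and $w(r)$, $0<r<m$. Finally, with
$h(E)=1/(E^2+Ez+z^2)$, put
\begin{gather}
\varphi(u,w)=\frac{uw}{u+w}\,\big(h(E_-(u))-h(E_+(w))\big)^2,\\
\Delta_k=\int_0^m\varphi(u(r),w(r))\,dr-(z-\bar x_k)^2 .
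\end{gather}

\begin{result}
(a) Let the signal come from an ensemble obeying (H$_0$). Over all such
ensembles with this signal, the values of $\sigma_{in}^2$ fill exactly the
interval
\begin{equation}
V\le\sigma_{in}^2\le V+\int\Delta_k\,\nu(k)\,dk . \label{interval}
\end{equation}
Moreover $\Delta_k\le\Var_{Q_k}\zeta$, where $\zeta(E)=(E-z)^2(E+2z)/(3z^2)$,
and $\Delta_k>0$ whenever the support of $Q_k$ has at least three points.

(b) If in addition the $P_s$ are rigid shifts of one unknown shape, then
$\sigma_{in}^2=V$. Both that shape and the distribution of $x_s$ are uniquely
determined.

(c) For any signal of the form \eqref{model}, if $\gamma_s$ is unrestricted, the
compatible values fill exactly the interval
$V\le\sigma_{in}^2\le\sigma_{tot}^2$.
\end{result}

\noindent\emph{Proof.} Conditioning on the rate gives
\begin{equation}
\sigma_{in}^2=V+\int\Var(x_s|k)\,\nu(k)\,dk\ \ge V. \label{total}
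\end{equation}
Equality holds for the ensemble in which every site of rate $k$ has lineshape
$Q_k$, with $\gamma_s=k/Q_k[E^3]$ and $q_s=0$. This ensemble obeys (H$_0$) if
the original one does. All compatible ensembles share $\av{x_s}$, so
$\sigma_{in}^2$ varies linearly when two of them are mixed. In (a) and (c) it
therefore suffices to find the maximum.

For (c), take sites with one sharp line, with position and rate $(E,k)$
distributed according to $J$, and set $\gamma_s=k/E^3$, $q_s=0$. They reproduce
the signal and have $\sigma_{ho}=0$.

For (b), let $v$ and $\mu_3$ be the common second and third central moments.
Then $P_s[E^3]=x_s^3+3vx_s+\mu_3$ is strictly increasing in $x_s$. Sites with
equal rates are thus identical, and $P_s=Q_{k_s}$.

For (a), fix $k$. We split each site into two-line spectra with the same rate
and then optimize the pairing of the lines. The pairing that emerges is the
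two-value disintegration studied by Pinelis,\cite{pinelis} who proved its
extremality for superadditive functions; see also reference \cite{kcw}. We give
the short argument needed here.

Let $T_{u,w}$ have lines at $E_-(u)$ and $E_+(w)$, with weights $w/(u+w)$ and
$u/(u+w)$. Then $T_{u,w}[E^3]=z^3$. Since $z-E_-=u\,h(E_-)$ and
$E_+-z=w\,h(E_+)$,
\[
z-T_{u,w}[E]=BD,\qquad B=\frac{uw}{u+w},\qquad D=h(E_-)-h(E_+).
\]
For a site of rate $k$, build $\alpha_s,\beta_s,m_s$ from $P_s$ as
$\alpha,\beta,m$ were built from $Q_k$. Let
$\pi_s=\alpha_s\otimes\beta_s/m_s$, or $\pi_s=0$ if $m_s=0$. The spectrum
$T_{u,w}/B$ has weight $1/u$ at $E_-$ and $1/w$ at $E_+$. Hence $P_s$ equals
$\int B^{-1}T_{u,w}\,d\pi_s$ plus a possible line at $z$. Jensen's inequality
gives
\[
(z-x_s)^2\le\int B^{-1}(BD)^2\,d\pi_s=\int\varphi\,d\pi_s .
\]
Averaging over the sites of rate $k$, we obtain
\begin{equation}
\Var(x_s|k)+(z-\bar x_k)^2\le\int\varphi\,d\pi \label{jensen}
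\end{equation}
for a measure $\pi$ with marginals $\alpha$ and $\beta$.

The functions $B$ and $D$ are nonnegative and increase in both variables. Also
$B_{uw}=2uw/(u+w)^3$ and $D_{uw}=0$. Therefore
\[
\varphi_{uw}=B_{uw}D^2+2D(B_uD_w+B_wD_u)+2BD_uD_w\ge0 .
\]
Since $\varphi$ is continuous and vanishes on both axes,
\begin{align*}
\int\varphi\,d\pi
&=\iint\varphi_{uw}\;\pi\big((u,\infty)\times(w,\infty)\big)\,du\,dw\\
&\le\iint\varphi_{uw}\,\min\{\alpha(u,\infty),\beta(w,\infty)\}\,du\,dw
=\int_0^m\varphi(u(r),w(r))\,dr .
\end{align*}
This proves $\Var(x_s|k)\le\Delta_k$. Now take sites $T_{u(r),w(r)}$ with weight
$B^{-1}dr$, and add sharp lines at $z$ with whatever weight $Q_k$ has there.
They all have rate $k$, their mean is $Q_k$, and both inequalities become
equalities. This proves Eq.~\eqref{interval}.

Next, $E-z=(E^3-z^3)/(3z^2)-\zeta(E)$. Every site of rate $k$ thus has
$x_s=z-P_s[\zeta]$, and the law of total variance gives
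$\Var(x_s|k)\le\Var_{Q_k}\zeta$. Finally, by Descartes' rule of signs, $1$, $E$
and $E^3$ are linearly independent on any three positive points. If $Q_k$ has
three points in its support, there is therefore a function $f$ with $|f|\le1$,
$Q_k[f]=Q_k[fE^3]=0$ and $Q_k[fE]\ne0$. The two lineshapes $(1\pm f)Q_k$ have
rate $k$, average to $Q_k$ and have different means. So $\Delta_k>0$.
\hfill$\square$

\subsection{Photon noise}
Assume (H$_0$), and let $N$ independent photons $(E_i,t_i)$ be drawn from
$L(E,t)$. For $n=2$, Eq.~\eqref{W} needs only the sums
\begin{equation}
\hat M_1[f]=\frac{\sum_iE_i^{-3}f(E_i)}{\sum_iE_i^{-3}},\qquad
\hat M_2[f]=\frac{\sum_it_iE_i^{-3}f(E_i)}{\sum_it_iE_i^{-3}}. \label{sums}
\end{equation}
Call the resulting estimate $\hat\Lambda$. In this subsection the widths are of
order 2. Put $\bar E=M_2[E]$ and $\varepsilon=\sigma_{tot}/\bar E$. The symbol
$O(\cdot)$ refers to $\varepsilon\to0$ with $(b-a)/\sigma_{tot}$ bounded. By
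Result 1, $\lambda-\Lambda=O(\varepsilon^2)$.

\begin{result}
As $N\to\infty$, $\sqrt N(\hat\Lambda-\Lambda)$ becomes normal with mean zero
and variance
\begin{equation}
\frac{\bar E^2}{9\sigma_{tot}^2}\,\big(1+O(\varepsilon)\big), \label{noise}
\end{equation}
whatever the lineshapes. Conversely, for every time-integrated photon spectrum
there is a family of ensembles with that spectrum and with
$\lambda=\theta+O(\varepsilon)$, $0<\theta<1$, that has the following property.
At each fixed $\theta$, every estimator of $\lambda$ that is unbiased on the
family has a variance of at least $1/N$ times Eq.~\eqref{noise}.
\end{result}

\noindent\emph{Proof.} Write $E=\bar E(1+\varepsilon Z)$,
$Y=Z/(1+\varepsilon Z)$ and $T=\gamma\bar E^3t$. The variable $Z$ is bounded.
Applying Eq.~\eqref{single} to $M_2$ turns Eq.~\eqref{W} into
\begin{equation}
\Lambda=\frac{c_1}{3\varepsilon}\big(M_1[Y]-M_2[Y]\big)-\varepsilon^2c_2,
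\label{scaled}
\end{equation}
where
\[
c_1=\frac{M_2[(1+\varepsilon Z)^3]}{\Var_{M_2}Z},\qquad
c_2=\frac{R(M_2)}{\varepsilon^4\bar E^2\,\Var_{M_2}Z}.
\]
The same identity holds for the sums \eqref{sums}. Both $c_1$ and $c_2$ are
smooth functions of finitely many averages of bounded functions, with
derivatives of order one at the true values.

All rates equal $\gamma\bar E^3(1+O(\varepsilon))$. So $M_1$, $M_2$ and the
photon spectrum differ by factors $1+O(\varepsilon)$. In particular,
$c_1=1+O(\varepsilon)$, while $M_1[Y]$ and $M_2[Y]$ are $O(\varepsilon)$.

We now linearize the ratios \eqref{sums}. The centered contribution of one
photon is $Z+O(\varepsilon)$ for $\hat M_1[Y]$, and $T(Z+O(\varepsilon))$ for
$\hat M_2[Y]$. Its contribution to $\hat\Lambda$ is therefore
\[
\big(Z(1-T)+O(\varepsilon)(1+T)\big)/(3\varepsilon).
\]
Given the emitting site, $T$ is independent of $Z$ and is exponential with rate
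$1+O(\varepsilon)$. The mean of $Z^2$ is $1+O(\varepsilon)$. The central limit
theorem and the delta method give Eq.~\eqref{noise}.

For the converse, let $S$ be the normalized photon spectrum. Take a fraction
$\theta$ of sharp-line sites distributed as $S$. Give all other sites the
lineshape $P_0\propto S/E^3$. With $k_E=\gamma E^3$ and $k_0=\gamma P_0[E^3]$,
the photon distribution is
\[
p_\theta(E,t)=S(E)\big(\theta k_Ee^{-k_Et}+(1-\theta)k_0e^{-k_0t}\big).
\]
Under $\av{\cdot}_2$ the sharp lines have weight
$\theta'=c\theta/(c\theta+1-\theta)$, with a constant $c=1+O(\varepsilon)$.
Then $1-\lambda=(1-\theta')\Var_{P_0}(E)/\sigma_{tot}^2$. The ratio
$\sigma_{tot}^2/\Var_{P_0}(E)$ equals 1 plus a quadratic polynomial in $\theta'$
with coefficients $O(\varepsilon)$. Hence $\lambda=\theta+O(\varepsilon)$ and
$d\lambda/d\theta=1+O(\varepsilon)$.

Because $k_E/k_0=1+3\varepsilon Z+O(\varepsilon^2)$, we have
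\[
\ell\equiv p_1/p_0-1
=3\varepsilon Z(1-T)+O(\varepsilon^2)(1+T^2)e^{O(\varepsilon)T}.
\]
The Fisher information per photon is
\[
\iint \frac{p_0\,\ell^2}{1+\theta\ell}\,dE\,dt
=9\varepsilon^2(1+O(\varepsilon)),
\]
where the remainder is controlled by $1+\theta\ell\ge1-\theta$. The
Cram\'er--Rao inequality completes the proof. \hfill$\square$

\subsection{Arbitrary dipoles and non-radiative rates}
By Result 2(c), dropping (H) requires a further measurement. Let the defects
lie in a thin layer inside the glass, at a distance $d$ from a planar
reflector. We assume that the reflector leaves the ensemble of
$(P_s,\gamma_s,q_s)$ unchanged and acts on the decay through the golden rule.
Excitation is unsaturated. Excitation and unpolarized detection are both along
the normal. The absorption and emission dipoles are parallel, and their
direction is isotropic and independent of $(P_s,\gamma_s,q_s)$.

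A dipole at an angle $\vartheta$ to the normal then enters the initial signal
with weight $\sin^4\vartheta$. For this weight the mean of $\cos^2\vartheta$ is
$1/7$. The relevant density of states in environment $j$, relative to the bulk,
is therefore $\rho_j=(6\rho_\parallel+\rho_\perp)/7$. Averaged over directions,
the rate of site $s$ is $k_s+\gamma_sP_s[g_j]$, with
\[
g_j(E)=E^3\big(\rho_j(E)-1\big).
\]

The observable is the initial rate $\Gamma_j(E)=-\partial_t\ln L_j(E,t)|_{t=0}$.
It does not depend on the pump intensity or the collection efficiency. At the
isolated distances where either of these vanishes, we define it by continuity.
Differentiating the signal and subtracting the bulk rate removes $q_s$:
\begin{equation}
G_j(E)\equiv\big(\Gamma_j(E)-\Gamma_{bulk}(E)\big)F_0(E)
=\av{\gamma_sP_s(E)P_s[g_j]} . \label{G}
\end{equation}
Thus $G_j[f]=C[f,g_j]$, where $C[f,g]=\av{\gamma_sP_s[f]P_s[g]}$ is the
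\emph{same-site pair spectrum}.

In this subsection the widths are those of Eq.~\eqref{widths} with the extra
weight $\gamma_s$. Under (H) they coincide with the widths of order 0. In
general they are
\begin{equation}
\sigma_{ho}^2=\frac{C[E^2,1]-C[E,E]}{C[1,1]},\qquad
\sigma_{in}^2=\frac{C[E,E]}{C[1,1]}-\left(\frac{C[E,1]}{C[1,1]}\right)^2 .
\label{pairwidths}
\end{equation}

For an ideal mirror in a medium of constant refractive index $n_r$, put
$\kappa=2n_r/(\hbar c)$. The image-dipole formulas\cite{drexhage,cps} can be
written as
\begin{align*}
\rho_\parallel&=1-\tfrac34\int_0^1(1+\xi^2)\cos(\kappa Ed\xi)\,d\xi,\\
\rho_\perp&=1+\tfrac32\int_0^1(1-\xi^2)\cos(\kappa Ed\xi)\,d\xi .
\end{align*}
With $y=E\xi$, they give
\begin{equation}
g_d(E)=-\frac37\int_0^E(E^2+2y^2)\cos(\kappa yd)\,dy. \label{gd}
\end{equation}

Given a smooth function $g$ on $[a,b]$, extend it smoothly to $E\ge0$ so that
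it vanishes near 0. Let $\psi$ be a smooth cutoff of compact support, equal to
1 on $[0,b]$. Define
\begin{equation}
\begin{gathered}
U(E)=-\frac79E^{-2/3}\int_0^Ey^{-4/3}g'(y)\,dy,\\
\omega_g(d)=\frac{2\kappa}{\pi}\int_0^\infty\psi(y)U'(y)\cos(\kappa yd)\,dy .
\end{gathered}\label{omega}
\end{equation}
The weight $\omega_g$ does not depend on the ensemble.

\begin{result}
Let $(P_s,\gamma_s,q_s)$ have an arbitrary joint distribution.

(a) For an ideal mirror, every bounded $f$ and every smooth $g$,
\begin{equation}
C[f,g]=\int_0^\infty\omega_g(d)\,G_d[f]\,\mathrm{d}d . \label{inversion}
\end{equation}
The whole pair spectrum, and with it both widths \eqref{pairwidths}, is thus
determined exactly. The weight $\omega_g$ decays faster than any power of $d$.
An error of at most $\eta$ in the rate differences changes $C[f,g]$ by at most
$\eta\,F_0[|f|]\int|\omega_g|$.

(b) Take any two environments, ideal or not, with known smooth $g_1$ and $g_2$.
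Suppose that $g_1$ and $g_1g_2'-g_1'g_2$ have no zero in $[a,b]$. Let
$\chi'=1/(g_1g_2'-g_1'g_2)$, and put
\begin{equation}
W_*=\frac{G_1[\chi g_2]-G_2[\chi g_1]}{G_1[1/g_1]} . \label{Wstar}
\end{equation}
Then
\begin{equation}
\frac{\min K}{\max K_0}\,\sigma_{ho}^2\le W_*\le(\max K)\,\sigma_{ho}^2,
\label{starbounds}
\end{equation}
where the extrema are taken over $[a,b]^2$ and
\begin{align*}
K(E,E')&=\frac{\big(\chi(E)-\chi(E')\big)
\big(g_2(E)g_1(E')-g_1(E)g_2(E')\big)}{(E-E')^2},\\
K_0(E,E')&=1+\frac{\big(g_1(E)-g_1(E')\big)^2}{2g_1(E)g_1(E')} .
\end{align*}
Both kernels differ from 1 only at second order in $E-E'$.
\end{result}

\noindent\emph{Proof.} (a) The even extension of $\psi U'$ is smooth and has
compact support. So $\omega_g$ decays rapidly, and Fourier inversion gives
$\int_0^\infty\omega_g(d)\cos(\kappa yd)\,\mathrm{d}d=U'(y)$ for $0\le y\le b$.
By Eq.~\eqref{gd}, for $E\le b$,
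\[
\tilde g(E)\equiv\int_0^\infty\omega_g(d)\,g_d(E)\,\mathrm{d}d
=-\frac37\int_0^E(E^2+2y^2)\,U'(y)\,dy .
\]
Differentiating, and using $U(0)=0$ and Eq.~\eqref{omega}, we find
\[
\tilde g'=-\tfrac37\big(3E^2U'+2EU\big)
=-\tfrac97E^{4/3}\big(E^{2/3}U\big)'=g' .
\]
Both functions vanish at 0, so $\tilde g=g$. Now multiply Eq.~\eqref{G} by
$f(E)\omega_g(d)$ and integrate. The $g_d$ are uniformly bounded, so the
integrals may be exchanged, and Eq.~\eqref{inversion} follows. The error bound
follows by linearity.

(b) Insert Eq.~\eqref{G} into Eq.~\eqref{Wstar} and symmetrize in $E$ and $E'$:
\[
W_*=\frac{\av{\gamma_s\iint\frac12(E-E')^2\,K\,P_s(E)P_s(E')\,dE\,dE'}}
{\av{\gamma_s\iint K_0\,P_s(E)P_s(E')\,dE\,dE'}} .
\]
With $K=K_0=1$ this ratio is $\sigma_{ho}^2$. We have $K_0\ge1$. We also have
$K>0$, because $\chi$ and $g_2/g_1$ are strictly monotone in the same
direction. This proves Eq.~\eqref{starbounds}. Both kernels are smooth and
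symmetric, and they equal 1 on the diagonal by the choice of $\chi$. They
therefore have no term linear in $E-E'$. \hfill$\square$

\medskip
The conditions in (b) can be met. For an ideal mirror they hold when
$0<\kappa bd_2\le\pi$ and $d_1$ is small enough. Indeed, $g_2/E^3$ then has a
positive derivative on $[a,b]$, while $g_1/E^3$ tends smoothly to the constant
$-5/7$ as $d_1\to0$.

\section{Discussion}
Table \ref{tab} evaluates our bounds for the ODC(II) parameters published in
reference \cite{source}. We take a window of $\pm5\sigma_{tot}$ around the band
center and neglect the emission outside it. The worst-case error of
Eq.~\eqref{W} is well below the uncertainty of the published fits. For
lineshapes close to the fitted ones it is much smaller still: a narrow, nearly
Gaussian line has $R\simeq2\sigma_{ho}^4/\bar E^2$. The bound
$\Var_{Q_k}\zeta$ on the irreducible ambiguity of Result 2(a) has this same
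leading value.

\begin{table}[h]
\caption{Upper section: parameters from reference \cite{source}. Lower section:
the window constant $\delta$, and three errors on $\lambda$ in percentage
points. The worst case is $\delta(1-\lambda)$, rounded up. The last two columns
are the leading-order values $2\sigma_{ho}^4/(\bar E\sigma_{tot})^2$ and
$\bar E/(3\sigma_{tot}\sqrt N)$.}\label{tab}
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & $\bar E$ [eV] & $\sigma_{tot}$ [meV] & $\sigma_{ho}$ [meV] & $\lambda$ (\%)\\
\hline
Si & 4.42 & 136 & 80 & $65\pm4$\\
Ge & 4.32 & 200 & 93 & $78\pm5$\\
Sn & 4.11 & 206 & 65 & $90\pm5$\\
\hline\hline
 & $\delta$ & worst case & Poissonian lines & noise, $N=10^6$\\
\hline
Si & 0.032 & 1.2 & 0.02 & 1.1\\
Ge & 0.075 & 1.7 & 0.02 & 0.7\\
Sn & 0.089 & 0.9 & 0.005 & 0.7
\end{tabular}
\end{center}
\end{table}

Result 1 settles the role of additional distributed lineshape parameters. Take
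two ensembles obeying (H) that share the four numbers $M_0[E]$, $M_0[E^2]$,
$M_0[E^3]$ and $M_{-1}[E^{-1}]$. By Eq.~\eqref{bounds}, their values of
$\lambda$ differ by at most $\delta(1-\lambda)$. This covers non-Gaussian
disorder, several vibrational modes, anharmonicity, and Huang--Rhys factors or
Stokes shifts correlated with the zero phonon energy. At fixed values of the
four moments, none of these effects can explain the steps of 12--13 points
along the Si--Ge--Sn series.

This conclusion transfers to the published values only as far as the published
fits reproduce those four moments. We have not had access to the raw spectra,
and the proviso matters most for Sn. It can be avoided by applying
Eq.~\eqref{W} directly to the data. The choice $n=2$ is convenient, since it
uses only the integrated spectrum and the mean arrival time at each energy.
Neither is changed by a finite instrument response, provided excitation is
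linear, the whole decay is recorded, and time is counted from the mean of the
response. Nor does it require the distribution of rates, which finite data
constrain poorly.\cite{zhang} Result 2 does involve that distribution, and
should be read as a limit of principle.

The hypothesis that matters is thus the one on the dipole. Suppose for example
that $\gamma_s\propto x_s^p$. To leading order in $\varepsilon$ the rate varies
as $x_s^{3+p}$, and Eq.~\eqref{scaled} gives $\Lambda\simeq(1+p/3)\lambda$. On
this estimate, an exponent $p\simeq-0.8$ for Si-ODC(II) alone would make it as
inhomogeneous as Sn-ODC(II). We do not claim that this happens. Result 2(c)
shows, however, that no gain in the precision of $L(E,t)$ can by itself exclude
a larger $\lambda$.

Result 4 provides the missing test. In a shaped optical environment, the decay
rate of a site samples its lineshape at one energy, while the detected photon
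samples it at another. The mean intensity therefore carries a two-energy
correlation within each site. Unlike the correlation contrast of references
\cite{brokmann,cui,spicee}, its relative size does not fall with the number of
emitters. No lineshape has to be fitted. Since $q_s$ is arbitrary, the method
also does not require cooling until the non-radiative channels are frozen.

It does require a thin emitting layer and a resolved initial decay. Real
ultraviolet mirrors are not ideal, so part (b) is the form to use in practice,
with $\rho_j$ computed for the actual structure. We have not optimized the
choice of environments for photon noise.

\section{Conclusions}
The homogeneous and inhomogeneous widths of a luminescence band can be obtained
without assuming a shape for either contribution. For radiative decay with
dipoles independent of the lineshape, Eq.~\eqref{W} replaces the
four-parameter fit by a closed expression with sharp error bounds. For a common
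dipole, Eq.~\eqref{interval} gives exactly the widths that the full signal
allows, and the noise of the formula meets the Cram\'er--Rao limit for narrow
bands. For unrestricted dipoles and non-radiative rates the bulk signal gives
only a lower bound on $\lambda$, whereas a mirror scan determines both widths
exactly. Such a measurement would decide whether the growth of inhomogeneity
along the ODC(II) series holds independently of any assumption on the
transition dipoles.

\end{document}
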